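# Submodular Local Search via a Single Linear Objective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruggmann and Zenklusen proved a geometric inequality for submodular functions which implies that, for monotone submodular maximization over any set family, every local optimum in the polyhedral neighborhood is a $1/2$-approximation. Their proof evaluates the Lovász extension and distinguishes several cases. We prove the inequality, in the most general form they state, by taking one inner product with a greedy vector. No extension of the function and no case distinction is needed.

We also give short proofs of their local search guarantees, with fewer steps in the non-monotone case, and of their hardness result for linear optimization oracles, with the bound improved to $O(\sqrt{\log n/n})$.

## 1 Introduction

Let $E$ be a ground set of size $n\ge1$ and $\mathcal F\subseteq 2^E$ a non-empty family of feasible sets. We study the constrained submodular function maximization problem

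$$\max_{F\in\mathcal F} f(F), \tag{CSFM}$$

where $f\colon 2^E\to\mathbb R_{\ge0}$ is *submodular*, meaning that $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all $A,B\subseteq E$. We call $f$ *monotone* if $A\subseteq B$ implies $f(A)\le f(B)$, and $\mathcal F$ *down-closed* if it is closed under taking subsets. We write $\chi^A$ for the characteristic vector of $A$, and $w(A)=\sum_{e\in A}w(e)$ for $w\in\mathbb R^E$.

### 1.1 Background

Fisher, Nemhauser, and Wolsey [4] showed that local optima are $1/2$-approximations for monotone CSFM over a matroid. Local search was later analyzed for intersections of matroids by Lee, Mirrokni, Nagarajan, and Sviridenko [8] and by Lee, Sviridenko, and Vondrák [9], and for $k$-exchange systems by Feldman, Naor, Schwartz, and Ward [3]. These analyses combine exchange properties of the constraints with covering inequalities obtained by summing marginal values. Bruggmann and Zenklusen [1] unified them through a single condition on a cone. Theorem numbers and comparisons below refer to the arXiv version of [1], which contains the only proof of their general result that we know of.

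Our tool is the greedy vector of Edmonds [2], which lists the marginal values of $f$ along an ordering of $E$. Narasimhan and Bilmes [10] and Iyer, Jegelka, and Bilmes [6] use such vectors as linear lower bounds that are tight at a current solution. Ward [13] uses ordered marginal values as weights in a local search algorithm. Our contribution is the observation that one greedy vector, chosen from the current solution together with the comparison solution, proves the whole inequality of [1].

### 1.2 Main results and techniques

Our main purpose is a short proof of the following theorem.

**Theorem 1** ([1, Theorem 1]). *Let $f\colon2^E\to\mathbb R_{\ge0}$ be submodular, and let $S,T,A_1,\dots,A_k\subseteq E$ satisfy*

$$\chi^T\in\chi^S+\operatorname{cone}\{\chi^{A_i}-\chi^S\mid i\in[k]\}.$$

*Then there are $\lambda_1,\dots,\lambda_k\ge0$, at most $n$ of them non-zero, with*

$$2f(S)+\sum_{i=1}^k\lambda_i\big(f(A_i)-f(S)\big)\ge f(S\cup T)+f(S\cap T).$$

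The proof in [1] rescales a conic combination to a point of the unit cube and evaluates the Lovász extension there. This requires sorting the coordinates of the point. Their order depends on $\sum_i\lambda_i$, which leads to three cases, one of which splits again. The proof also relies on the theorem that the Lovász extension equals the convex closure.

We instead fix the order in advance. The sets $S\cap T\subseteq S\subseteq S\cup T$ form a chain, so there is a linear function $w$ that lies below $f-f(\emptyset)$ and agrees with it on all three. Applying $w$ to the conic combination gives the inequality. The fact we use about $w$ has a short proof, which we include. It is also the first step in the usual proof of the convex closure theorem.

This view explains the best-known consequence of Theorem 1. The *polyhedral neighbors* of $S\in\mathcal F$ are $S$ itself and the sets whose characteristic vectors are adjacent to $\chi^S$ on the polytope $\operatorname{conv}\{\chi^F\mid F\in\mathcal F\}$. A polytope lies in the cone spanned at any vertex by the incident edges [14, Lemma 3.6]. Theorem 1 therefore applies to these neighbors and any $T\in\mathcal F$, and gives the following.

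**Corollary 2** ([1, Corollary 2]). *If $f$ is monotone and no polyhedral neighbor of $S\in\mathcal F$ has larger value than $S$, then $2f(S)\ge f(T)$ for all $T\in\mathcal F$.*

In terms of $w$, a local optimum $S$ for $f$ is also a local optimum for $w$. The optimality criterion of the simplex method then gives $w(T)\le w(S)$, and this inequality is exactly $f(S\cup T)+f(S\cap T)\le2f(S)$.

We also shorten the proof of the hardness result of [1]. A *linear optimization oracle* returns, for $w\in\mathbb R^E$, a set of maximum $w$-weight in $\mathcal F$.

**Theorem 3.** *Let $n\ge2$, $q\ge0$, and $\kappa=\lceil\log_2(n(q+1))\rceil$. Consider a randomized algorithm that knows $f$ and accesses $\mathcal F$ only through at most $q$ calls to a linear optimization oracle. There is an instance on $n$ elements, with $f$ monotone and $\mathcal F$ down-closed, on which its expected value is at most $10\sqrt{\kappa/n}$ times the optimum.*

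For polynomial $q$ the ratio is $O(\sqrt{\log n/n})$. This implies the bound $O\big(\frac{\log n}{\sqrt n\,\log\log n}\big)$ of [1, Theorem 3].

### 1.3 Organization of the paper

Section 2 recalls greedy vectors. Section 3.1 proves the general form of Theorem 1, and that proof depends only on Section 2. The rest of Section 3 derives the local search guarantees. Section 4 proves Theorem 3 and can be read independently.

## 2 Preliminaries

**Lemma 4** (Edmonds [2]). *Let $f\colon 2^E\to\mathbb R$ be submodular and let $\mathcal C$ be a chain of subsets of $E$. There is $w\in\mathbb R^E$ such that $w(A)\le f(A)-f(\emptyset)$ for all $A\subseteq E$, with equality for all $A\in\mathcal C$.*

*Proof.* Number the elements so that each member of $\mathcal C$ is one of the prefixes $E_j=\{e_1,\dots,e_j\}$, $0\le j\le n$. Set $w(e_j)=f(E_j)-f(E_{j-1})$. Equality holds on prefixes by telescoping. If $e_j\in A$, submodularity applied to $A\cap E_j$ and $E_{j-1}$ gives

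$$w(e_j)\le f(A\cap E_j)-f(A\cap E_{j-1}).$$

If $e_j\notin A$, the right-hand side is zero. Summing over $j$ gives $w(A)\le f(A)-f(\emptyset)$. ∎

As in [1], the bound on the number of non-zero coefficients comes from Carathéodory's theorem: a non-negative combination of vectors in $\mathbb R^n$ is a non-negative combination of at most $n$ of them (see [11, Chapter 7]). We use it for nothing else.

## 3 Local search with conic neighborhoods

### 3.1 Geometric results

We prove the two-parameter statement announced in the footnote to [1, Theorem 4]. That theorem is the case $\beta=\alpha-1$, and Theorem 1 is the case $\alpha=1$, $\beta=0$.

**Theorem 5.** *Let $f\colon2^E\to\mathbb R_{\ge0}$ be submodular, $\alpha\ge1$, and $0\le\beta\le\alpha-1$. Let $S,T,A_1,\dots,A_k\subseteq E$ satisfy*

$$\tfrac1\alpha\big(\chi^T+\beta\chi^{S\cap T}\big)\in\chi^S+\operatorname{cone}\{\chi^{A_i}-\chi^S\mid i\in[k]\}.\tag{1}$$

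*Then there are $\lambda_1,\dots,\lambda_k\ge0$, at most $n$ of them non-zero, such that*

$$\chi^T+\beta\chi^{S\cap T}=\alpha\chi^S+\sum_{i=1}^k\lambda_i(\chi^{A_i}-\chi^S),\tag{2}$$

$$(\alpha+1)f(S)+\sum_{i=1}^k\lambda_i\big(f(A_i)-f(S)\big)\ge f(S\cup T)+(\beta+1)f(S\cap T).\tag{3}$$

*Proof.* By (1) and Carathéodory's theorem, (2) has a non-negative solution with at most $n$ non-zero entries. Since $\chi^T=\chi^{S\cup T}+\chi^{S\cap T}-\chi^S$, equation (2) reads

$$\sum_i\lambda_i(\chi^{A_i}-\chi^S)=\chi^{S\cup T}+(\beta+1)\chi^{S\cap T}-(\alpha+1)\chi^S.\tag{4}$$

Let $w$ be given by Lemma 4 for the chain $S\cap T\subseteq S\subseteq S\cup T$. Then $f(A_i)-f(S)\ge w(A_i)-w(S)$ for every $i$. Taking the inner product of (4) with $w$ therefore yields

$$\begin{aligned}
\sum_i\lambda_i\big(f(A_i)-f(S)\big)&\ge w(S\cup T)+(\beta+1)w(S\cap T)-(\alpha+1)w(S)\\
&=f(S\cup T)+(\beta+1)f(S\cap T)-(\alpha+1)f(S)+(\alpha-1-\beta)f(\emptyset).
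\end{aligned}$$

The last term is non-negative, so (3) follows. ∎

This completes the proof of the main theorem. The argument works for every non-negative solution of (2), and for $\beta=\alpha-1$ it does not use $f\ge0$.

A second inner product shows that a set far from satisfying the local optimality inequality has a much better neighbor. This sharpens [1, Theorem 7], which is the bound $\alpha n\Delta$ below.

**Corollary 6.** *In the setting of Theorem 5, let $\beta=\alpha-1$, and let $\Delta\ge0$ satisfy $f(A_i)-f(S)\le\Delta$ for all $i$. Then*

$$f(S\cup T)+\alpha f(S\cap T)-(\alpha+1)f(S)\le\big(|T\setminus S|+\alpha|S\setminus T|\big)\Delta\le\alpha n\Delta.$$

*Proof.* The right-hand side of (4) is now $\chi^{T\setminus S}-\alpha\chi^{S\setminus T}$. The inner product of (4) with $\chi^{E\setminus S}-\chi^S$ gives

$$\sum_i\lambda_i\,|A_i\triangle S|=|T\setminus S|+\alpha|S\setminus T|.$$

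Substitute $f(A_i)-f(S)\le\Delta\,|A_i\triangle S|$ into (3). ∎

### 3.2 Local search procedures

**Definition 7** ([1]). A *neighborhood function* assigns to each $S\in\mathcal F$ a family $N(S)\subseteq\mathcal F$ containing $S$. It is *$\alpha$-conic* if, for all $S,T\in\mathcal F$, condition (1) holds with $\beta=\alpha-1$ and $\{A_1,\dots,A_k\}=N(S)$.

The polyhedral neighborhood is $1$-conic. For monotone $f$, Corollary 6 with $\Delta=0$ shows that local optima of an $\alpha$-conic neighborhood are $1/(\alpha+1)$-approximations, which is [1, Theorem 6].

For non-monotone $f$, the basic procedure of [1] finds a pair of sets satisfying inequality (5) below. It monitors when the gain per step halves, and takes $O(n\log(\alpha n/\varepsilon))$ steps. We show that it suffices to run plain local search for a fixed number of steps and then select one iterate, much as one selects an iterate with small duality gap in the Frank–Wolfe method [7]. The recursion in the proof is the one used for monotone functions in [1, Theorem 8].

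**Theorem 8.** *Let $N$ be $\alpha$-conic, $\varepsilon>0$, and $\ell=\lceil n\ln\frac{\alpha+1+\varepsilon}{\varepsilon}\rceil$. Starting from any $S_0\in\mathcal F$, let $S_{i+1}$ be a set of largest value in $N(S_i)$, and put $\Delta_i=f(S_{i+1})-f(S_i)\ge0$. Let $j\in\{0,\dots,\ell-1\}$ minimize $f(S_j)+n\Delta_j$, and set $Q=S_j$. Then*

$$(\alpha+1+\varepsilon)f(S_\ell)\ge f(Q\cup T)+\alpha f(Q\cap T)\qquad\forall\,T\in\mathcal F.\tag{5}$$

*In particular, $S_\ell$ is a $1/(\alpha+1+\varepsilon)$-approximation if $f$ is monotone.*

*Proof.* Let $u=f(S_j)+n\Delta_j\ge0$. By Corollary 6, the right-hand side of (5) is at most $(\alpha+1)u$. For each $i<\ell$, the choice of $j$ gives $n\Delta_i\ge u-f(S_i)$, that is,

$$u-f(S_{i+1})\le(1-\tfrac1n)\big(u-f(S_i)\big).$$

Since $f(S_0)\ge0$, we obtain $u-f(S_\ell)\le e^{-\ell/n}u\le\frac{\varepsilon}{\alpha+1+\varepsilon}u$. This rearranges to $(\alpha+1)u\le(\alpha+1+\varepsilon)f(S_\ell)$. ∎

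For $\varepsilon\le1/2$ we have $\ell=O(n\log(\alpha/\varepsilon))$, so the factor $n$ inside the logarithm disappears. The guarantee of [1, Theorem 10] now follows by the known technique of repeating the search on the unused elements [5, 8]. We include the argument for completeness.

**Corollary 9.** *Let $\mathcal F$ be down-closed, $N$ be $\alpha$-conic, and $r=\lfloor\alpha\rfloor+1$. With $r$ runs of the procedure in Theorem 8, one finds $S\in\mathcal F$ such that $r(\alpha+1+\varepsilon)f(S)\ge(r-1)f(T)$ for all $T\in\mathcal F$.*

*Proof.* In run $i$, start from $\emptyset$ and allow only subsets of $V_i=E\setminus(Q_1\cup\dots\cup Q_{i-1})$, where $Q_j$ is the set $Q$ from run $j$. The restricted neighborhood is still $\alpha$-conic. Indeed, when both compared sets lie in $V_i$, the coordinates of (2) outside $V_i$ force the coefficient of every neighbor not contained in $V_i$ to vanish.

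Let $S$ be the best of the $r$ final sets. Fix $T\in\mathcal F$ and put $T_i=T\cap V_i\in\mathcal F$. Summing (5) over the runs gives

$$r(\alpha+1+\varepsilon)f(S)\ge\sum_{i=1}^r\big(f(Q_i\cup T_i)+\alpha f(Q_i\cap T)\big)\ge\sum_{i=1}^r f(Q_i\cup T).$$

The second inequality uses $r-1\le\alpha$ and the bound $f(Q_i\cup T)\le f(Q_i\cup T_i)+\sum_{j<i}f(Q_j\cap T)$, which holds because non-negative submodular functions are subadditive.

Now let $U_i=T\cup Q_1\cup\dots\cup Q_i$, with $U_0=T$. The $Q_i$ are disjoint, so submodularity gives $f(Q_i\cup T)\ge f(T)+f(U_i)-f(U_{i-1})$. Summing, we get $\sum_if(Q_i\cup T)\ge(r-1)f(T)+f(U_r)\ge(r-1)f(T)$. ∎

## 4 Hardness of approximation

The construction and the normalization of weights in this section are those of [1]. We shorten the calculation and use about $\sqrt{n\log n}$ blocks in place of $\sqrt n$, which gives the better bound. A bound of the same order appears in the value oracle lower bounds of Svitkina and Fleischer [12].

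### 4.1 The hard instances

We may assume $\kappa\le n/100$, since Theorem 3 is trivial otherwise. Set

$$m=\lfloor\sqrt{n\kappa}\rfloor,\qquad s=\lfloor n/m\rfloor,\qquad b=4\kappa.$$

Then $b<m\le n$ and $m/s\le2m^2/n\le2\kappa$. Partition $E$ into blocks $B_1,\dots,B_m$ of size at least $s$. Let $f(F)$ be the number of blocks that $F$ meets, which is a monotone submodular function. Choose $t_i\in B_i$ uniformly and independently, and define

$$T=\{t_1,\dots,t_m\},\qquad\mathcal F_0=\{F\subseteq E\mid f(F)\le b\},\qquad\mathcal F_T=\mathcal F_0\cup2^T.$$

Both families are down-closed, and the optimum over $\mathcal F_T$ is $m$.

Fix a linear optimization oracle for $\mathcal F_0$. The oracle for $\mathcal F_T$ gives the same answer whenever that answer is optimal over $\mathcal F_T$. Otherwise it returns $\{t\in T\mid w(t)>0\}$, and we call the query $w$ *revealing*.

### 4.2 Proof of Theorem 3

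**Lemma 10.** *Every fixed $w\in\mathbb R^E$ is revealing with probability at most $2^{-\kappa}$.*

Before proving the lemma, we deduce the theorem from it.

*Proof of Theorem 3.* An infeasible output is counted as having value zero. We modify the algorithm so that, before returning a set $Q$, it queries $\chi^Q$ and intersects $Q$ with the answer. A feasible $Q$ is unchanged by this, and the output now always lies inside an oracle answer.

Fix the random bits and run the algorithm against the oracle for $\mathcal F_0$, for at most $q+1$ calls. The resulting queries do not depend on $T$. By Lemma 10, the probability that one of them is revealing is at most $(q+1)2^{-\kappa}\le1/n$. If none is, the run on $\mathcal F_T$ is identical and its output has value at most $b$.

The expected value over $T$ and the random bits is thus at most $b+m/n\le5\kappa$, and the same bound holds for some fixed $T$. Finally, $5\kappa/m\le10\sqrt{\kappa/n}$. ∎

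*Proof of Lemma 10.* Setting the negative entries of $w$ to zero changes neither optimal value, since both families are down-closed. So assume $w\ge0$.

Put $W_i=w(B_i)$ and $y_i=w(t_i)/W_i$, with $y_i=0$ if $W_i=0$. The $y_i$ are independent, lie in $[0,1]$, and have mean at most $1/s$. Let $\tau$ be the $b$-th largest of the $W_i$. If $\sum_iy_i\le b$, then

$$w(T)=\sum_iy_iW_i\le\tau b+\sum_i\max\{W_i-\tau,0\}.$$

The right-hand side is the weight of the union of the $b$ heaviest blocks. This union belongs to $\mathcal F_0$, so $w$ is not revealing. By Markov's inequality and $2^y\le1+y$ on $[0,1]$,

$$\Pr\Big[\sum_iy_i>b\Big]\le2^{-b}\prod_i\mathbb E[2^{y_i}]\le2^{-b}\big(1+\tfrac1s\big)^m\le2^{-4\kappa}e^{2\kappa}\le2^{-\kappa}.\qquad∎$$

## 5 Conclusion

The cone inequality of Bruggmann and Zenklusen is a linear identity evaluated at one greedy vector. Submodularity is needed only to know that this vector lies below $f-f(\emptyset)$. Their proof that swap neighborhoods are conic for $k$-intersection and $k$-exchange systems [1, Theorem 13] does not involve the objective, and it combines unchanged with Theorem 8 and Corollary 9.
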